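\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pd}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{\bf A short proof of the convergence of\\ time-delayed hot spots in Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sakata and Wakasugi proved that the spatial maximum point of a solution of the damped wave equation is eventually unique and approaches the centroid of the sum of the initial data at the rate $1/t$. We give a short Fourier-analytic proof that treats all dimensions at once. After parabolic rescaling, the solution converges in $C^2$ to a Gaussian, and its gradient at the centroid is $O(t^{-3/2})$. The theorem follows from these two facts.

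\medskip
\noindent{\it Keywords and phrases}. Damped wave equation, hot spot, centroid, Fourier transform.

\noindent 2020 {\it Mathematics Subject Classification}: 35L15, 35B38, 35B40.
\end{abstract}

\section{Introduction}

Fix $n\ge1$ and real-valued functions $f,g\in C_c^\infty(\R^n)$. This paper concerns the highest points of the solution of the {\it damped wave equation}
\begin{equation}\label{DW}
\begin{cases}
\pd_t^2u-\Delta u+\pd_tu=0, & x\in\R^n,\ t>0,\\
u(x,0)=f(x),\quad \pd_tu(x,0)=g(x), & x\in\R^n.
\end{cases}
\end{equation}
The equation models heat conduction in which the flux responds to the temperature gradient with a delay. It is classical that the solution is unique and smooth, and that its support spreads with speed at most one. Nevertheless, for large $t$ it resembles the solution of the heat equation with initial datum $h:=f+g$. Estimates for this {\it diffusion phenomenon} can be found in [Nis, Nar], and expansions of higher order in [T, Mi].

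For the heat equation, the spatial maximum points are called {\it hot spots}. When the initial datum is non-zero, non-negative and compactly supported, Chavel and Karp [CK] proved that they stay in the convex hull of its support and tend to its centroid. Jimbo and Sakaguchi [JS] observed that there is eventually only one. Fujishima and Ishige [FI] allowed data that change sign, and Ishige, Kawakami and Michihisa [IKM] treated fractional diffusion with data of positive integral.

Sakata and Wakasugi [SW1] carried this study over to \eqref{DW}. They introduced the set of {\it time-delayed hot spots}
\[
\mathcal H(t)=\Big\{x\in\R^n \Bigm| u(x,t)=\max_{z\in\R^n}u(z,t)\Big\},
\]
and established the following properties for non-zero, non-negative $h$ ([SW1, Theorem 4.10 and Proposition 4.13]).
\begin{enumerate}
\item[(1)] For all large $t$, the set $\mathcal H(t)$ lies in the convex hull of $\supp h$.
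\item[(2)] As $t\to\infty$, we have $\sup_{x\in\mathcal H(t)}|x-m_h|=O(1/t)$, where $m_h$ is the centroid of $h$.
\item[(3)] For all large $t$, the set $\mathcal H(t)$ is a single point.
\end{enumerate}
Their proof extends Nishihara's decomposition [Nis] of the fundamental solution to every dimension, with separate formulas for $n=1$, for odd $n\ge3$ and for even $n$. The resulting Bessel-type kernels and their derivatives are expanded asymptotically, and hot spots are then excluded from three regions by three different arguments. The case $h=0$ is studied with the same tools in [SW2].

We prove (1)--(3) without computing any kernel (Theorem \ref{main}). For (2) and (3) we need only $\int h>0$. Normalize so that $\int h=1$ and $m_h=0$, and put
\begin{equation}\label{UG}
U_t(y)=t^{n/2}u(\sqrt t\,y,t),\qquad G(y)=(4\pi)^{-n/2}e^{-|y|^2/4}.
\end{equation}
The argument rests on two facts:
\[
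\|U_t-G\|_{W^{2,\infty}}\to0,\qquad \nabla U_t(0)=O(t^{-3/2}).
\]
By the first, $U_t$ has a single maximum point and is uniformly concave on a ball containing both that point and the origin. By the second, the point is $O(t^{-3/2})$, which is $O(1/t)$ in the original variable.

It is pointed out in [SW1] that the uniform estimate for the difference between $u$ and the solution of the heat equation is too weak to locate $\mathcal H(t)$. We avoid this obstacle by estimating derivatives. The convergence to $G$ needs no rate. A rate is needed only for the gradient at one point, and there the real part of the Fourier transform makes no contribution.

The tools are classical. Splitting the solution into low and high frequencies goes back to Matsumura [Ma], and we pass to the Gaussian limit as in the Fourier proof of the local central limit theorem [F, Chapter XV]. Concavity was used to prove uniqueness in [JS] and [SW1]. The closest argument we know is the proof of [IKM, Theorem 1.3], which also confines the hot spots by comparison with a self-similar profile and then uses its Hessian; it relies on moment expansions of the kernel and states no rate. Property (2) is analogous to the results of Haldane and Hall on the mode of a sum of independent random variables (see [H]). Our contribution is to reduce (1)--(3) to the two facts above and to read both off one formula. No result of the papers just cited is assumed.

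Section 2 contains that formula, Section 3 the two estimates, and Section 4.1 the theorem. Section 4.2 is a supplement, not needed for (1)--(3), in which we also recover the statement of [SW1] about critical points within distance $o(t)$ of the centroid.

\medskip
\noindent{\bf Notation.}
\begin{itemize}
\item Positive constants $C$ and $c$ may depend on $n$, $f$ and $g$, but not on the variables.
\item $B^n$ is the closed unit ball, $CS(h)$ is the convex hull of $\supp h$, and $m_h=\int xh(x)\,dx\big/\int h(x)\,dx$.
\item $\|\phi\|_{W^{2,\infty}}=\sum_{|\alpha|\le2}\|\pd^\alpha\phi\|_{L^\infty}$, and $\nabla^2\phi$ is the Hessian of $\phi$.
\item $\hat\phi(\xi)=\int e^{-ix\cdot\xi}\phi(x)\,dx$. In particular, $\hat G(\eta)=e^{-|\eta|^2}$.
\end{itemize}

\section{Decomposition of the solution}

From now on we assume $\int h>0$. Translating $u$ and multiplying it by a positive constant, we may and do suppose that
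\begin{equation}\label{norm}
\int_{\R^n}h(x)\,dx=1,\qquad \int_{\R^n}xh(x)\,dx=0.
\end{equation}

The Fourier transform turns \eqref{DW} into $\pd_t^2\hat u+\pd_t\hat u+|\xi|^2\hat u=0$. The characteristic roots are
\[
\lambda(\xi)=-\tfrac12+\sqrt{\tfrac14-|\xi|^2},\qquad \mu(\xi)=-\tfrac12-\sqrt{\tfrac14-|\xi|^2},
\]
where the square root has non-negative real part. For $|\xi|\le1/2$ they are real, and $\mu\le\lambda=-|\xi|^2-\lambda^2$. For $|\xi|>1/2$ both have real part $-1/2$. Hence
\begin{align}
&\lambda\le-|\xi|^2,\quad \lambda=-|\xi|^2+O(|\xi|^4) &&(|\xi|\le1/4),\label{low}\\
&\Re\mu\le\Re\lambda\le-1/16 &&(|\xi|>1/4).\label{high}
\end{align}
Define
\[
a(\xi)=\frac{\hat h(\xi)+\lambda(\xi)\hat f(\xi)}{1+2\lambda(\xi)}\quad(|\xi|\le1/4),\qquad a(\xi)=0\quad(|\xi|>1/4).
\]
The denominator is at least $\sqrt3/2$. Thus $a$ is bounded, it is continuous at the origin, and $a(0)=1$.

\begin{prop}\label{decomp}
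We have $\hat u(\xi,t)=a(\xi)e^{t\lambda(\xi)}+R(\xi,t)$, where
\[
\int_{\R^n}(1+|\xi|^2)\,|R(\xi,t)|\,d\xi\le C(1+t)e^{-t/16}.
\]
\end{prop}

\begin{proof}
The function $w=\pd_t\hat u-\mu\hat u$ satisfies $\pd_tw=\lambda w$, with initial value $\hat g-\mu\hat f=\hat h+\lambda\hat f$. Therefore
\begin{equation}\label{formula}
\hat u=e^{t\mu}\hat f+(\hat h+\lambda\hat f)\int_0^te^{(t-s)\mu+s\lambda}\,ds .
\end{equation}
For $|\xi|\le1/4$, the integral equals $(e^{t\lambda}-e^{t\mu})/(1+2\lambda)$, so $R=(\hat f-a)e^{t\mu}=O(e^{-t/2})$. For $|\xi|>1/4$, \eqref{high} gives
\[
|R|=|\hat u|\le e^{-t/16}\big(|\hat f|+t\,|\hat h+\lambda\hat f|\big).
\]
Since $|\lambda|\le1+|\xi|$, and $\hat f$ and $\hat h$ decrease rapidly, the estimate follows.
\end{proof}

\section{Preliminary estimates}

Let $U_t$ and $G$ be as in \eqref{UG}, with $t\ge1$. Since $\hat U_t(\eta)=\hat u(\eta/\sqrt t,t)$, Proposition \ref{decomp} gives $\hat U_t=A_t+R_t$, where
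\begin{equation}\label{scaled}
A_t(\eta)=a(\eta/\sqrt t)\,e^{t\lambda(\eta/\sqrt t)},\qquad
\int_{\R^n}(1+|\eta|^2)\,|R_t(\eta)|\,d\eta\le Ct^{n/2+2}e^{-t/16}.
\end{equation}

\begin{lem}\label{gauss}
We have $\|U_t-G\|_{W^{2,\infty}}\to0$ as $t\to\infty$.
\end{lem}

\begin{proof}
By \eqref{low}, we have $|A_t(\eta)|\le Ce^{-|\eta|^2}$, and $A_t(\eta)\to e^{-|\eta|^2}$ for every $\eta$. Fourier inversion, dominated convergence and \eqref{scaled} yield
\[
\|U_t-G\|_{W^{2,\infty}}\le C\int_{\R^n}(1+|\eta|^2)\Big(\big|A_t(\eta)-e^{-|\eta|^2}\big|+|R_t(\eta)|\Big)\,d\eta\to0.\qedhere
\]
\end{proof}

\begin{lem}\label{grad}
We have $|\nabla U_t(0)|\le Ct^{-3/2}$ for $t\ge1$.
\end{lem}

\begin{proof}
Because $U_t$ is real, Fourier inversion gives
\[
\nabla U_t(0)=-(2\pi)^{-n}\int_{\R^n}\eta\,\Im\hat U_t(\eta)\,d\eta .
\]
The first moments of $h$ vanish by \eqref{norm}, so
\[
\Im\hat h(\xi)=\int_{\R^n}\big(x\cdot\xi-\sin(x\cdot\xi)\big)h(x)\,dx=O(|\xi|^3).
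\]
Also $\Im\hat f(\xi)=-\int\sin(x\cdot\xi)f(x)\,dx=O(|\xi|)$. For $|\xi|\le1/4$, the root $\lambda$ is real and $O(|\xi|^2)$. Hence $|\Im a(\xi)|\le C|\xi|^3$, and \eqref{low} gives
\[
|\Im A_t(\eta)|\le Ct^{-3/2}|\eta|^3e^{-|\eta|^2}.
\]
Thus $A_t$ contributes $O(t^{-3/2})$ to $\nabla U_t(0)$. The contribution of $R_t$ is exponentially small by \eqref{scaled}.
\end{proof}

\section{Movement of the time-delayed hot spots}

\subsection{Uniqueness and location of the hot spot}

\begin{thm}\label{main}
Let $f,g\in C_c^\infty(\R^n)$ be real-valued, and suppose that $h=f+g$ has positive integral. There are $T,C>0$ such that, for every $t\ge T$, the set $\mathcal H(t)$ consists of a single point $x(t)$, and
\[
|x(t)-m_h|\le C/t .
\]
If $h$ is non-negative, then $x(t)$ lies in the interior of $CS(h)$ for all large $t$.
\end{thm}

\begin{proof}
We keep the normalization \eqref{norm}. The Gaussian satisfies $\sup_{|y|\ge1}G(y)<G(0)$, and for $y\in B^n$,
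\[
\nabla^2G(y)=\Big(\frac{y\otimes y}{4}-\frac I2\Big)G(y)\le-\frac{G(y)}4\,I .
\]
By Lemma \ref{gauss}, there are $c>0$ and $T\ge1$ such that, for $t\ge T$,
\begin{equation}\label{shape}
\sup_{|y|\ge1}U_t(y)<U_t(0),\qquad \nabla^2U_t\le-cI\ \text{ on }B^n .
\end{equation}
The first inequality shows that $U_t$ attains its maximum, and does so only in $B^n$. The second shows that the maximum point $y_t$ is unique. By Taylor's formula,
\[
0\le U_t(y_t)-U_t(0)\le\nabla U_t(0)\cdot y_t-\frac c2|y_t|^2 .
\]
So $\mathcal H(t)$ consists of the point $x(t)=\sqrt t\,y_t$, and Lemma \ref{grad} gives
\[
|x(t)|\le\frac{2\sqrt t}{c}\,|\nabla U_t(0)|\le\frac Ct .
\]

For the last assertion, it is enough to see that $m_h=0$ is an interior point of $CS(h)$ when $h\ge0$. If it were not, some unit vector $\omega$ would satisfy $\omega\cdot x\ge0$ on $\supp h$. Since $\int(\omega\cdot x)h(x)\,dx=0$, the function $h$ would vanish off a hyperplane, contrary to $\int h=1$.
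\end{proof}

This completes the proof of (1)--(3).

\subsection{Absence of other critical points}

In [SW1, Proposition 4.13], property (3) is stated in a stronger form: if $\varphi(t)=o(t)$, then $u(\cdot,t)$ eventually has only one critical point in $CS(h)+\varphi(t)B^n$. Since $CS(h)$ is bounded, this follows from Theorem \ref{main} and the next proposition. The proof repeats that of Lemma \ref{gauss} with an exponential weight, as in Cram\'er's method for large deviations [F, Chapter XVI].

\begin{prop}\label{crit}
Suppose that $\int h>0$ and $\varphi(t)=o(t)$. For all large $t$, the function $u(\cdot,t)$ has no critical point other than $x(t)$ in the ball $|x-m_h|\le\varphi(t)$.
\end{prop}

\begin{proof}
By \eqref{shape}, the only critical point with $|x|\le\sqrt t$ is $x(t)$. If the claim fails, there is therefore a sequence of pairs $(x,t)$ with
\[
\nabla u(x,t)=0,\qquad t\to\infty,\qquad |x|\ge\sqrt t,\qquad x/t\to0 .
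\]
All limits below are taken along this sequence.

As $u(\cdot,t)$ has compact support, \eqref{formula} also holds at $\zeta\in\C^n$, with $|\xi|^2$ replaced by $\sum_j\zeta_j^2$ in the definition of the roots. The root $\lambda$ is holomorphic near $0$, and $\nabla^2\lambda(0)=-2I$. Fix $0<\delta<1/8$ such that $\|\nabla^2\lambda(\zeta)+2I\|\le1$ in operator norm for $|\zeta|\le2\delta$, and define $a(\zeta)$ there by the same quotient as before. Put
\[
\theta=\frac{x}{2\sqrt{t^2-|x|^2}} .
\]
Then $\theta\to0$, $\sqrt t\,|\theta|\ge1/2$, $\lambda(i\theta)\ge0$ and $t\nabla\lambda(i\theta)=-ix$. We may assume $|\theta|\le\delta/2$. The function
\[
V(y)=t^{n/2}e^{-t\lambda(i\theta)+\theta\cdot(x+\sqrt t\,y)}\,u(x+\sqrt t\,y,t)
\]
has Fourier transform
\[
\hat V(\eta)=e^{-t\lambda(i\theta)+ix\cdot\xi}\,\hat u(\zeta,t),\qquad \xi=\eta/\sqrt t,\quad \zeta=\xi+i\theta .
\]
We show that $V\to G$ in $W^{2,\infty}$.

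For $|\xi|\le\delta$, \eqref{formula} gives $\hat V(\eta)=a(\zeta)e^{\Phi}+O(e^{-t/2})$, where, by Taylor's formula,
\[
\Phi=t\lambda(\zeta)-t\lambda(i\theta)+ix\cdot\xi=\int_0^1(1-s)\,\eta\cdot\nabla^2\lambda(i\theta+s\xi)\eta\,ds .
\]
Thus $\Re\Phi\le-|\eta|^2/2$, and $a(\zeta)e^\Phi\to e^{-|\eta|^2}$ for each fixed $\eta$.

For $|\xi|>\delta$, write the roots at $\zeta$ as $-\frac12\pm(p+iq)$ with $p\ge0$. Then
\[
p^2-q^2=\tfrac14+|\theta|^2-|\xi|^2,\qquad pq=-\xi\cdot\theta .
\]
Either $p<\delta$, or else $|q|\le|\xi|/2$ and hence $p^2\le\frac14-\frac12\delta^2$. In both cases the roots have real part at most $-\delta^2/2$. Moreover $|\lambda(\zeta)|\le1+|\zeta|$, and $\hat f(\zeta)$ and $\hat h(\zeta)$ decrease rapidly in $\xi$, uniformly for $|\theta|\le\delta/2$. By \eqref{formula}, the integral of $(1+|\eta|^2)|\hat V(\eta)|$ over this region is $O(t^{n/2+2}e^{-\delta^2t/2})$.

Dominated convergence now gives $V\to G$, as in Lemma \ref{gauss}. In particular, $\nabla V(0)\to0$ and $V(0)\to G(0)>0$. But $\nabla u(x,t)=0$ implies $\nabla V(0)=\sqrt t\,V(0)\,\theta$, so that $|\nabla V(0)|\ge|V(0)|/2$. This is a contradiction.
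\end{proof}

\end{document}
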